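\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\allowdisplaybreaks

\title{The critical exponent for mass-controlled reaction-diffusion systems under nonlinear Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of $m$ reaction-diffusion equations with quadratic interior reactions and a boundary flux of growth $|u|^p$ in a smooth bounded domain of $\R^n$, $n\ge2$, assuming only preservation of positivity and control of mass. We identify the critical exponent $p_n$: classical solutions are global if $p<p_n$, and blow-up can occur if $p>p_n$. We show that $p_2=2$, that $\frac32\le p_n<2$ for $n\ge3$, and that $p_n\to\frac32$; growth of order $\frac32$ is allowed in every dimension. For quadratic fluxes, mass control excludes blow-up if and only if $\min\{m,n\}\le2$. The reversible wall reaction $A_1+A_2\rightleftharpoons A_3+A_4$ nevertheless has global bounded solutions in every dimension, for all diffusion coefficients.
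\end{abstract}

\section{Introduction}
This paper studies the system
\begin{equation}\label{RD}\tag{RD}
\partial_tu_i=d_i\Delta u_i+f_i(x,t,u),\qquad x\in\Omega,\ t\in(0,T),\ i=1,\dots,m,
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain, $n\ge2$, $d_i>0$ and $T\in(0,\infty]$. We prescribe nonnegative initial data $u(\cdot,0)\in C(\bar\Omega)^m$ and the nonlinear Neumann conditions
\begin{equation}\label{BC}
d_i\,\partial_\nu u_i=g_i(x,t,u),\qquad x\in\partial\Omega,\ t\in(0,T),
\end{equation}
with $\nu$ the outward normal. The unknowns are chemical concentrations, $f$ describes reactions in the volume, and $g$ describes reactions on a catalytic wall. Both $f$ and $g$ are assumed to have locally H\"older continuous first derivatives for $t\in[0,T)$ and $u\in[0,\infty)^m$. Writing $|u|=\sum_iu_i$, we impose quasi-positivity, mass control and a growth bound: for some $K>0$ and $p\ge1$,
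\begin{align}
&f_i\ge0\ \text{ and }\ g_i\ge0\quad\text{whenever }u_i=0,\tag{A1}\label{A1}\\
&\textstyle\sum_if_i\le K(1+|u|),\qquad\sum_ig_i\le K(1+|u|),\tag{A2}\label{A2}\\
&|f_i|\le K(1+|u|^2),\qquad|g_i|\le K(1+|u|^p).\tag{A3}\label{A3}
\end{align}
Positive weights in \eqref{A2} can be removed by rescaling the $u_i$.

The case $g=0$ has a long history, surveyed in \cite{Pierre}. After the work of Kanel' \cite{Kanel}, Caputo, Goudon and Vasseur \cite{CGV} and Souplet \cite{Souplet}, it was proved by Fellner, Morgan and Tang \cite{FMT} that these assumptions give global classical solutions in all dimensions. The examples of Pierre and Schmitt \cite{PS1,PS2} show that superquadratic interior reactions can produce blow-up.

Less is known when $g\ne0$. The global results that we know of \cite{SM,Sharma,BKMS,MT}, several of which also treat species living on the boundary, rely on a triangular or intermediate-sum structure of low order, or on nearly equal diffusion coefficients. To our knowledge they leave open, for general $d_i$, even the basic reversible wall reaction
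\begin{equation}\label{wall}
g_1=g_2=-g_3=-g_4=k_-u_3u_4-k_+u_1u_2,\qquad k_\pm>0.
\end{equation}

\noindent\textbf{Main Question:} \textit{How fast may the boundary flux grow before mass control stops preventing blow-up?}

\medskip
Our starting point is the method of Le \cite{Le} for the Keller--Segel system with logistic source and $\partial_\nu u=u^p$. There the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ moves the boundary term into the interior, where diffusion and quadratic damping together absorb it if $p<\frac32$; see \cite{Le2,BFTV} for related chemotaxis problems. For a damping $-u^Q$ the same computation needs $p<\frac{Q+1}2$, the threshold known for scalar equations \cite{CFQ}.

System \eqref{RD} has no damping term. However, if $u$ is at most of size $r^{-\beta}$ on half of every ball of radius $r$, then diffusion itself dominates a damping of order $Q=1+\frac2\beta$. Le's argument then applies for $p<1+\frac1\beta$, and the task is to find the best $\beta$ that mass control enforces.

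This is decided by the Dirichlet-to-Neumann map of the heat equation in a half-space. For $\xi\in\R^{n-1}$ let $G_s(\xi)=(4\pi s)^{-\frac{n-1}2}e^{-|\xi|^2/4s}$ and
\begin{equation}\label{L}
L_dh(\xi,t)=\sqrt{\frac d{4\pi}}\int_0^\infty\frac{h(\xi,t)-\big(G_{ds}*h(\cdot,t-s)\big)(\xi)}{s^{3/2}}\,ds,
\end{equation}
so that $L_d=\sqrt d\,(\partial_t-d\Delta_\xi)^{1/2}$; see \cite{ST}. With the convention $t_+^{-a}=0$ for $t\le0$, we define
\begin{gather*}
\mathcal S_n=\Big\{(a,b)\in[0,\tfrac12]\times[0,n-2]:\ L_1\big(t_+^{-a}|\xi|^{-b}\big)\ge0\ \text{ for }t>0,\ \xi\ne0\Big\},\\
\beta_n=n-\max_{(a,b)\in\mathcal S_n}(2a+b),\qquad p_n=1+\frac1{\beta_n}.
\end{gather*}
Lemma \ref{pn} shows that
\[
p_2=2,\qquad\tfrac32\le p_n<2\quad(n\ge3),\qquad\lim_{n\to\infty}p_n=\tfrac32 .
\]
Our first result holds for any number of species and any diffusion coefficients.

\begin{theorem}\label{T1}
Assume \eqref{A1}--\eqref{A3} with $p<p_n$ or $p\le\frac32$. Then \eqref{RD}, \eqref{BC} has a unique nonnegative classical solution on $[0,T)$, and it is bounded on $\Omega\times(0,T')$ for every finite $T'\le T$. If $T=\infty$ and $\sup_t\int_\Omega|u|<\infty$, as is the case when $\sum_if_i\le0$ and $\sum_ig_i\le0$, then it is bounded on $\Omega\times(0,\infty)$.
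\end{theorem}

The second result concerns quadratic fluxes.

\begin{theorem}\label{T2}
Assume \eqref{A1}--\eqref{A3} with $p=2$. Suppose that for each $i$ there is $\lambda\in[0,\infty)^m$ with $\lambda_i>0$ and $\lambda\cdot g\le K(1+|u|)$, such that the set $\D=\{d_j:\lambda_j>0\}$ either has at most two elements or satisfies
\begin{equation}\label{pinch}
(n-2)\max\D<(n-1)\min\D .
\end{equation}
Then the conclusions of Theorem \ref{T1} hold.
\end{theorem}

\begin{remark}
The choice $\lambda=(1,\dots,1)$ covers every quadratic system with $n=2$, with $m\le2$, or with $n=3$ and $\max d_i<2\min d_i$. The choices $(1,0,1,0)$ and $(0,1,0,1)$ cover \eqref{wall} for all $n$ and all $d_i$, together with any interior reactions allowed by \eqref{A1}--\eqref{A3}.
\end{remark}

The third result shows that the exponents above are sharp.

\begin{theorem}\label{T3}
Let $\Omega$ be a smooth bounded convex domain whose boundary contains an open piece of a hyperplane. Consider one of the following cases:
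\begin{enumerate}
\item[(i)] $p>p_n$, and $m$ is sufficiently large in terms of $n$ and $p$;
\item[(ii)] $p=2$, $n\ge3$ and $m\ge3$;
\item[(iii)] $p>2$ and $m\ge2$.
\end{enumerate}
Then there are $d_i>0$ and coefficients $c_{ij}$, H\"older continuous on $\partial\Omega\times[0,1]$ and smooth for $t<1$, with $c_{ij}\ge0$ for $i\ne j$ and $\sum_ic_{ij}\le0$, such that the problem with
\[
f=0,\qquad g_i=\sum_jc_{ij}(x,t)\,u_j^p
\]
has a positive smooth solution on $\bar\Omega\times[0,1)$ with $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\uparrow1$.
\end{theorem}

\begin{remark}
These examples satisfy \eqref{A1}--\eqref{A3} and dissipate mass. Thus the theorem of \cite{FMT} extends to all quadratic boundary fluxes exactly when $\min\{m,n\}\le2$.
\end{remark}

\begin{remark}
For $n\ge3$ we have no closed form for $p_n$, and we do not treat the endpoint $p=p_n$. Our examples use coefficients depending on $(x,t)$. We do not decide whether a mass-action network with constant rates can blow up.
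\end{remark}

Section \ref{S2} records local well-posedness. Section \ref{S3} contains two integral inequalities and a Liouville theorem in the half-space. Section \ref{S4} limits the concentration of solutions, and Section \ref{S5} turns this into an $L^\infty$ bound. Self-similar blow-up profiles are obtained in Section \ref{S6}, and Section \ref{S7} completes the proofs.

\section{Local well-posedness}\label{S2}
The following result is standard. We indicate the proof because formula \eqref{duh} is needed later.

\begin{theorem}\label{local}
Under \eqref{A1} there are $T_{\max}\in(0,T]$ and a unique nonnegative solution
\[
u\in C(\bar\Omega\times[0,T_{\max}))\cap C^{2,1}(\bar\Omega\times(0,T_{\max})).
\]
If $T_{\max}<T$, then $u$ is unbounded on $\Omega\times(0,T_{\max})$.
\end{theorem}

\begin{proof}
The Neumann heat kernel $\mathcal N_i$ of $d_i\Delta$ satisfies
\begin{equation}\label{gauss}
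0\le\mathcal N_i(x,y,t)\le C(1+t^{-n/2})e^{-|x-y|^2/(Ct)}.
\end{equation}
Evaluate $f$ and $g$ at the positive part of $u$. Since $\int_{\partial\Omega}\mathcal N_i\,dS_y\le Ct^{-1/2}$ for $t\le1$, the equations
\begin{equation}\label{duh}
u_i(t)=e^{(t-t_0)d_i\Delta}u_i(t_0)+\int_{t_0}^t\Big(\int_\Omega\mathcal N_i(\cdot,y,t-s)f_i\,dy+\int_{\partial\Omega}\mathcal N_i(\cdot,y,t-s)g_i\,dS_y\Big)ds
\end{equation}
define a contraction in the supremum norm on a time interval controlled by $\|u(t_0)\|_\infty$. This gives existence, uniqueness and the continuation criterion. Linear H\"older and Schauder estimates \cite{Lieberman} give the regularity, and testing with $\min\{u_i,0\}$ gives nonnegativity.
\end{proof}

\section{Preliminaries}\label{S3}
Throughout, $\ell=n-1$, and $c,C$ are positive constants that may change from line to line. The first lemma is \cite[Lemma 3.6]{Le} with a general damping exponent.

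\begin{lemma}\label{trace}
Let $q\ge2$, $p\ge1$, $Q>2p-1$ and $\epsilon>0$. There is $C$ such that all $0\le w\in C^1(\bar\Omega)$ satisfy
\[
\int_{\partial\Omega}w^{q+p-1}\le\epsilon\int_\Omega|\nabla w^{q/2}|^2+\epsilon\int_\Omega w^{q+Q-1}+C .
\]
\end{lemma}

\begin{proof}
By the trace embedding, the left side is at most
\[
C\int_\Omega w^{q+p-1}+C\int_\Omega w^{\frac q2+p-1}|\nabla w^{q/2}|\le\epsilon\int_\Omega|\nabla w^{q/2}|^2+C\int_\Omega(1+w^{q+2p-2}).
\]
Since $2p-2<Q-1$, Young's inequality finishes the proof.
\end{proof}

For $\beta>0$, we say that $w\ge0$ satisfies $(H_\beta)$ with constants $N,r_0$ if
\[
\big|\{y\in\Omega\cap B_r(x):w(y)\le Nr^{-\beta}\}\big|\ge\tfrac12|\Omega\cap B_r(x)|\qquad\text{for all }x\in\bar\Omega,\ r\le r_0.
\]
This condition supplies the missing damping. The proof is a truncation argument of the type used in \cite{Ledoux}.

\begin{lemma}\label{damp}
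If $q\ge2$ and $0\le w\in C^1(\bar\Omega)$ satisfies $(H_\beta)$, then
\[
\int_\Omega w^{q+2/\beta}\le C\int_\Omega|\nabla w^{q/2}|^2+C,\qquad C=C(\Omega,q,\beta,N,r_0).
\]
\end{lemma}

\begin{proof}
For large $k$ put $r=(2N/k)^{1/\beta}$. The function $(\min\{w,k\}^{q/2}-(k/2)^{q/2})_+$ vanishes on half of each set $\Omega\cap B_r(x)$. Poincar\'e's inequality on these sets, summed over a cover with bounded overlap, gives
\[
k^{q+2/\beta}\,|\{w>k\}|\le C\int_{\{k/2<w<k\}}|\nabla w^{q/2}|^2 .
\]
Now sum over large dyadic $k$.
\end{proof}

We turn to the half-space $\R^n_+=\{(\xi,x_n):x_n>0\}$. Let $h$ be smooth on $\R^\ell\times(-\infty,0]$ and bounded together with its derivatives. The equation $U_t=d\Delta U$ on $\R^n_+\times(-\infty,0]$ has the bounded solution
\begin{equation}\label{poisson}
U(\xi,x_n,t)=\int_0^\infty\frac{x_n\,e^{-x_n^2/4ds}}{\sqrt{4\pi d}\,s^{3/2}}\big(G_{ds}*h(\cdot,t-s)\big)(\xi)\,ds
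\end{equation}
with trace $h$. It is the only one, by odd reflection and Liouville's theorem, and $d\,\partial_\nu U=L_dh$. We shall often use that
\begin{equation}\label{half}
\int_0^\infty\frac{1-(1-\theta)_+^{-a}}{\theta^{3/2}}\,d\theta\quad\text{has the sign of }\tfrac12-a .
\end{equation}
Indeed, the integral is strictly decreasing in $a<1$ and vanishes at $a=\frac12$ by direct integration. Note also that, by dilating $\xi$, the inequality defining $\mathcal S_n$ holds for $L_1$ if and only if it holds for every $L_d$.

\begin{lemma}\label{pn}
We have $\beta_2=1$, $1<\beta_n\le2$ for $n\ge3$, and $\beta_n\to2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The set $\mathcal S_n$ is closed by dominated convergence, and $(\frac12,0)\in\mathcal S_n$ by \eqref{half}. Hence $\beta_2=1$.

Let $n\ge3$ and $0<b\le n-2$. Write $|\xi|^{-b}=\Gamma(\frac b2)^{-1}\int_0^\infty z^{b/2-1}e^{-z|\xi|^2}dz$, convolve with $G_s$, and take $z/(1+4sz)$ as the new variable. This gives
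\begin{equation}\label{gamma}
(G_s*|\cdot|^{-b})(e_1)=\mathbb E\,(1-4sY)_+^{-\gamma},\qquad\gamma=\tfrac12(b-n+3),
\end{equation}
where $Y$ has the Gamma distribution with shape $b/2$ and scale $1$.

For $b=n-3$ this quantity is at most $1$, so $(\frac12,n-3)\in\mathcal S_n$ and $\beta_n\le2$. For $b=n-2$ it is at least $1+2s\,\mathbb EY-O(s^2)$, which exceeds $1$ for small $s$. By \eqref{half}, $L_1(t_+^{-1/2}|\xi|^{2-n})<0$ at $(e_1,t)$ for small $t$. Thus $(\frac12,n-2)\notin\mathcal S_n$ and $\beta_n>1$.

Finally, let $(a_n,b_n)$ be a maximizer. Then $\gamma_n\in[0,\frac12]$ and $\beta_n=3-2(a_n+\gamma_n)$. Evaluating $L_d$ with $d=1/(2b_n)$ at $(e_1,1)$, we obtain
\[
\int_0^\infty\Big[(1-\theta)_+^{-a_n}\,\mathbb E\big(1-\theta\,Y/\mathbb EY\big)_+^{-\gamma_n}-1\Big]\theta^{-3/2}d\theta\le0 .
\]
The bracket is at least $-\min\{\theta,1\}$ by Markov's inequality, and $Y/\mathbb EY\to1$ in probability. Fatou's lemma and \eqref{half} give $\limsup(a_n+\gamma_n)\le\frac12$.
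\end{proof}

Next we construct test functions that serve several diffusion coefficients at once. Put $\varrho=(|\xi|^2+|t|)^{1/2}$. Homogeneity always refers to the dilations $(\xi,t)\mapsto(R\xi,R^2t)$.

\begin{Def}
A number $\beta_0\in(0,2)$ is \emph{admissible} for a finite set $\D\subset(0,\infty)$ if there is $0\le\Psi\in L^1(\R^\ell\times\R)$, vanishing for $t\le0$, such that for every $d\in\D$
\begin{gather}
\int_0^\infty\|\Psi-G_{ds}*\Psi(\cdot,\cdot-s)\|_{L^1}\,s^{-3/2}ds<\infty,\label{ad1}\\
L_d\Psi\ge P_d\mathbf 1_{\{\varrho<c\}}-C(1+t)^{-3/2}G_{C(1+t)}\qquad\text{for }t>0,\label{ad2}
\end{gather}
where $P_d>0$ a.e.\ in $\{t>0\}$ and $P_d$ is homogeneous of degree $\beta_0-n-1$.
\end{Def}

\begin{lemma}\label{adm}
If $\D$ satisfies \eqref{pinch} or has two elements, then some $\beta_0<1$ is admissible. If $n\ge3$, then every $\beta_0\in(\beta_n,2)$ is admissible for every $\D$.
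\end{lemma}

\begin{proof}
Let $d_-=\min\D$, $d_+=\max\D$ and $\kappa=1-d_-/d_+$. For $d\in\D$ and $0<\theta<1$,
\begin{equation}\label{gg}
G_{d\theta t}*G_{d_+(1-\theta)t}\le(1-\kappa\theta)^{-\ell/2}G_{d_+t}.
\end{equation}

\emph{Step 1: condition \eqref{pinch}.} This condition says that $\ell\kappa<1$. Take $\beta_0\in(\ell\kappa,1)$ and $\psi=t_+^{(\beta_0-1)/2}G_{d_+t}$. By \eqref{gg} and $1-\kappa\theta\ge(1-\theta)^\kappa$,
\[
G_{ds}*\psi(t-s)\le(1-s/t)_+^{-(1-\beta_0+\ell\kappa)/2}\,\psi(t).
\]
Hence $L_d\psi>0$ for $t>0$, by \eqref{half}.

\emph{Step 2: two elements.} The kernel $R_d^\gamma=t_+^{\gamma-1}G_{dt}/\Gamma(\gamma)$ is that of $(\partial_t-d\Delta)^{-\gamma}$. For small $\epsilon>0$ put $\beta_0=1-2\epsilon$ and let $\psi$ be the space-time convolution of $R_{d_+}^{1/2}$ and $R_{d_-}^{1/2-\epsilon}$. The Fourier--Laplace transform gives
\[
L_{d_+}\psi=\sqrt{d_+}\,R_{d_-}^{1/2-\epsilon},\qquad L_{d_-}\psi=\sqrt{d_-}\,(\partial_t-d_-\Delta)^\epsilon R_{d_+}^{1/2}.
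\]
The first function is positive for $t>0$. The $\epsilon$-th power is given by the integral in \eqref{L} with the weight $\epsilon s^{-1-\epsilon}/\Gamma(1-\epsilon)$, so \eqref{gg} yields
\[
L_{d_-}\psi\ge\frac{\sqrt{d_-}\,t^{-\epsilon}R_{d_+}^{1/2}}{\Gamma(1-\epsilon)}\Big[1-\epsilon\int_0^1\frac{(1-\theta)^{-1/2}(1-\kappa\theta)^{-\ell/2}-1}{\theta^{1+\epsilon}}\,d\theta\Big].
\]
As $\kappa<1$, this is positive when $\epsilon$ is small.

\emph{Step 3: a cutoff for Steps 1 and 2.} In both cases $\psi(t)$ is a constant times $t^{-a}$ times a fixed average of the kernels $G_{d't}$, $d'\in[d_-,d_+]$, where $a=\frac{1-\beta_0}2<\frac12$. Let $\Psi=\zeta(t)\psi$ with $\zeta=\min\{1,(2-t)_+\}$. The norm in \eqref{ad1} is $O(\min\{s^{1-a},1\})$. Moreover,
\[
L_d\Psi=\zeta L_d\psi-\sqrt{\frac d{4\pi}}\int_0^t\big(\zeta(t-s)-\zeta(t)\big)\,G_{ds}*\psi(t-s)\,s^{-3/2}ds .
\]
The integral vanishes for $t\le1$. It is at most $Ct^{-3/2}G_{d_+t}$ for $t>1$, because $G_{ds}*\psi(t-s)\le C(t-s)^{-a}G_{d_+t}$. This proves \eqref{ad2} with $P_d=L_d\psi$.

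\emph{Step 4: general $\D$.} Let $n\ge3$ and $\beta_n<\beta_0<2$. A maximizer $(a_0,b_0)\in\mathcal S_n$ then has $b_0>n-3\ge0$. Put
\[
\psi_0=t_+^{-a_0}|\xi|^{-b_0},\qquad\sigma=\frac{n-\beta_0}{n-\beta_n}\in(0,1),\qquad\psi=\psi_0^\sigma=t_+^{-a}\Phi,\quad\Phi=|\xi|^{-b}.
\]
Thus $a<\frac12$ and $0<b<n-2$. Fix $\xi\ne0$ and $t>0$, and let $X=\psi_0(\eta,t-s)/\psi_0(\xi,t)$. We have $1-X^\sigma=\sigma(1-X)+E(X)$, where $E$ is convex and positive except at $X=1$. Since $L_d\psi_0\ge0$,
\[
L_d\psi\ge c\,\psi\int_0^\infty\!\!\int_{\R^\ell}E(X)\,G_{ds}(\xi-\eta)\,s^{-3/2}\,d\eta\,ds .
\]
If $|\xi|^2\ge t$, restrict the integral to $s>t$, where $X=0$. Otherwise restrict it to $|\eta|\ge2|\xi|$ and $\epsilon|\xi|^2<s<2\epsilon|\xi|^2$, where $X\le2^{-b_0}(1-2\epsilon)^{-1/2}<1$ for a small fixed $\epsilon$. In both cases
\begin{equation}\label{strict}
L_d\psi\ge c\,\psi/|\xi|.
\end{equation}

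Let $\Psi=\zeta(t)\chi(\xi)\psi$, where $\zeta=(1-t)_+^n$ and $0\le\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. As $s\to0$, the norm in \eqref{ad1} is $O(s^\gamma)$ for every $\gamma<\min\{1-a,\frac{\ell-b}2\}$. This minimum exceeds $\frac12$, so \eqref{ad1} holds. For $0<s\le t\le2$,
\begin{gather*}
|\chi\,G_{ds}*\Phi-G_{ds}*(\chi\Phi)|\le Cs\,e^{-c|\xi|^2},\qquad G_{ds}*(\chi\Phi)\le C(|\xi|^2+s)^{-b/2}e^{-c|\xi|^2},\\
0\le\zeta(t-s)-\zeta(t)\le C\big(s(1-t)_+^{n-1}+s^n\big).
\end{gather*}
The first bound holds because $\chi$ is constant near the singularity of $\Phi$. Since $\int_0^ts^{-1/2}(t-s)^{-a}ds\le C$, we obtain for $t\le2$
\[
L_d\Psi\ge\zeta\chi L_d\psi-Ce^{-c|\xi|^2}\big(1+(1-t)_+^{n-1}|\xi|^{-b}\big).
\]
Where $|\xi|\le c_1(1-t)$ with $c_1$ small, the singular term is absorbed by $\frac12\zeta L_d\psi$, by \eqref{strict}. Elsewhere $(1-t)_+^{n-1}|\xi|^{-b}$ is bounded. For $t\ge2$, \eqref{L} gives directly $L_d\Psi\ge-Ct^{-3/2}G_{Ct}$. So \eqref{ad2} holds with $P_d=\frac12L_d\psi$.
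\end{proof}

These test functions lead to a Liouville theorem.

\begin{lemma}\label{liou}
Let $\beta_0$ be admissible for $\D$ and $\beta_0<\beta<2$. Let finitely many functions $U_j$ solve $\partial_tU_j=d_j\Delta U_j$ in $\R^n_+\times(-\infty,0)$, with $d_j\in\D$ and $0\le U_j\le x_n^{-\beta}$. Assume that their integrals over cylinders of unit size are uniformly bounded, and that for some $\lambda_j>0$
\begin{equation}\label{weak}
\sum_j\lambda_j\iint U_j(\zeta_t+d_j\Delta\zeta)\ge0
\end{equation}
for all $0\le\zeta\in C_c^\infty(\overline{\R^n_+}\times(-\infty,0))$ with $\partial_n\zeta=0$ on $\{x_n=0\}$. Then all $U_j$ vanish.
\end{lemma}

\begin{proof}
Mollify in $(\xi,t)$, averaging over earlier times only. The hypotheses are preserved, and it suffices to treat the mollified functions. Their $(\xi,t)$-derivatives have uniformly bounded norms in $L^1(0<x_n<1)$. By $\partial_n^2U_j=d_j^{-1}\partial_tU_j-\Delta_\xi U_j$ and interior estimates at $x_n=1$, each $U_j$ is smooth and bounded up to the boundary, with bounded derivatives. Thus $U_j$ is given by \eqref{poisson} in terms of its trace $h_j$, and \eqref{weak} becomes
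\begin{equation}\label{sumL}
\textstyle\sum_j\lambda_jL_{d_j}h_j\le0 .
\end{equation}
Evaluating \eqref{poisson} at $x_n=r$, $t=0$, we find
\begin{equation}\label{tr}
\int_{r^2}^{2r^2}\!\!\int_{B_r(\xi_0)}h_j(\xi,-t)\,d\xi\,dt\le Cr^{n+1-\beta}\qquad\text{for all }\xi_0\in\R^\ell,\ r>0.
\end{equation}

The functions $h_j^R=R^\beta h_j(R\xi,R^2t)$ also satisfy \eqref{sumL} and \eqref{tr}, with the same $C$. Multiply \eqref{sumL} for $h^R$, taken at $(\xi,-t)$, by $\Psi(\xi,t)$ and integrate. By \eqref{ad1} we may move $L_{d_j}$ onto $\Psi$, which gives
\[
\sum_j\lambda_j\iint h_j^R(\xi,-t)\,L_{d_j}\Psi(\xi,t)\le0 .
\]
By \eqref{tr}, the last term in \eqref{ad2} contributes at most $Cr^{2-\beta}(1+r)^{-3}$ on $r^2<t<2r^2$. This is summable over dyadic $r^2$. Undoing the scaling, we conclude that
\[
\sum_j\lambda_j\iint_{\{t>0,\ \varrho<cR\}}h_j(\xi,-t)\,P_{d_j}(\xi,t)\le CR^{\beta_0-\beta}.
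\]
Letting $R\to\infty$ shows that $h_j=0$, and hence $U_j=0$.
\end{proof}

\section{A priori estimates}\label{S4}
In this section and the next, \eqref{A1}--\eqref{A3} hold. We fix $T'\le T_{\max}$, possibly infinite, such that
\begin{equation}\label{mass}
\sup_{t<T'}\int_\Omega|u(\cdot,t)|<\infty,
\end{equation}
and we fix $t_*>0$ with $3t_*<T'$. The solution is bounded on $[0,3t_*]$. Constants may depend on the solution, but not on $t<T'$.

The first estimate adapts the auxiliary species and the H\"older continuous potential of \cite{FMT} to our boundary condition. It uses the Krylov--Safonov estimates \cite[Chapter VII]{Lieberman} in the following form. A $C^{2,1}$ solution of a linear, homogeneous, uniformly parabolic equation in nondivergence form with bounded coefficients satisfies $\|V\|_{C^\alpha(Q_r)}\le C(r)\|V\|_{L^1(Q_{2r})}$ on backward cylinders. The constants depend only on the dimension and the bounds for the coefficients.

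\begin{lemma}\label{morrey}
Condition \eqref{mass} holds for every finite $T'\le T_{\max}$. Under \eqref{mass} there is $\alpha\in(0,1)$ such that
\begin{equation}\label{mor}
\int_{\Omega\cap B_r(x)}|u(\cdot,t)|\le Cr^{n-2+\alpha}\qquad\text{for }x\in\bar\Omega,\ r\le1,\ t<T'.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_1=K/\min\{1,d_1,\dots,d_m\}$. Choose $K_2\ge K_1$ that is not an eigenvalue of $-\Delta$ under the Robin condition $\partial_\nu V=K_1V$. Given $t_0>0$, let $w$ solve the linear problem
\[
w_t-\Delta w=K_2Z-\sum_if_i,\qquad\partial_\nu w=K_1Z-\sum_ig_i,\qquad w(t_0)=1,
\]
where $Z=w+\sum_id_iu_i$. By \eqref{A2} and comparison, $w\ge1$. The function $S=w+|u|$ satisfies
\[
S_t=\Delta Z+K_2Z,\qquad\partial_\nu Z=K_1Z,\qquad c\le Z/S\le C .
\]
Take $\vartheta\in C^\infty(\bar\Omega)$ with $\partial_\nu\vartheta=1$, and let $\varphi=e^{K_1\vartheta}$. Then
\begin{equation}\label{gron}
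\frac d{dt}\int_\Omega S\varphi=\int_\Omega Z(\Delta\varphi+K_2\varphi)\le C\int_\Omega S\varphi ,
\end{equation}
which proves the first assertion.

Now let $t\ge2t_*$ and $t_0=t-t_*$. At each time, define $V$ by $\Delta V+K_2V=S$ and $\partial_\nu V=K_1V$. By \eqref{mass}, \eqref{gron} and elliptic estimates, $\|V\|_{L^1(\Omega)}\le C$ on $[t_0,t]$. Uniqueness for the Robin problem gives
\[
V_t=Z=\frac ZS\,(\Delta V+K_2V).
\]
The function $V/\varphi$ has zero normal derivative, so it can be reflected evenly across $\partial\Omega$ in normal coordinates. The Krylov--Safonov estimates yield $\|V(t)\|_{C^\alpha(\bar\Omega)}\le C$. If $\phi$ is a standard cutoff for $B_r(x)\subset B_{2r}(x)$ and $\tilde V=V-V(x,t)$, then
\[
\int_\Omega S\phi=\int_\Omega(\tilde V\Delta\phi+K_2V\phi)+\int_{\partial\Omega}(K_1V\phi-\tilde V\partial_\nu\phi)\le Cr^{n-2+\alpha}.\qedhere
\]
\end{proof}

Estimate \eqref{mor} makes the interior reactions negligible at small scales. This allows a rescaling argument in the manner of \cite{GS}. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

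\begin{lemma}\label{dist}
Let $0<\beta<2$. Assume that either
\begin{enumerate}
\item[(a)] some $\beta_0<\beta$ is admissible for $\{d_1,\dots,d_m\}$, or
\item[(b)] $\beta<1$, and for each $i$ there is $\lambda\in[0,\infty)^m$ with $\lambda_i>0$ and $\lambda\cdot g\le K(1+|u|)$, such that some $\beta_0<\beta$ is admissible for $\{d_j:\lambda_j>0\}$.
\end{enumerate}
Then $|u|\le C\delta^{-\beta}$ on $\Omega\times(0,T')$.
\end{lemma}

\begin{proof}
Suppose not. Then there are points $(x_k,t_k)$ with $t_k\ge t_*$, at which $\delta^\beta|u|$ attains its maximum over $\bar\Omega\times[0,t_k]$, and these maxima tend to infinity. Put $r_k=\delta(x_k)$ and $M_k=|u(x_k,t_k)|$, so that $M_k\to\infty$.

\emph{Step 1: the scale.} Let $\rho=\min\{r_k/2,M_k^{-1/2}\}$. In $B_\rho(x_k)\times(t_k-\rho^2,t_k]$ we have $|u|\le4M_k$ and $|f_i|\le CM_k\rho^{-2}$. The interior gradient estimate shows that $|u(\cdot,t_k)|\ge M_k/2$ on $B_{c\rho}(x_k)$. By \eqref{mor}, $M_k\rho^{2-\alpha}\le C$. This excludes $\rho=M_k^{-1/2}$ for large $k$. Hence $\rho=r_k/2$, and
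\[
r_k\to0,\qquad\epsilon_k:=r_k^2M_k\le Cr_k^\alpha\to0 .
\]

\emph{Step 2: rescaling.} Use normal coordinates centered at the boundary point nearest to $x_k$, isometric at that point and with last coordinate $\delta$. Define
\[
u^k(y,s)=M_k^{-1}u(r_ky,\,t_k+r_k^2s).
\]
The domains of these functions exhaust $\overline{\R^n_+}\times(-\infty,0]$, and
\[
|u^k|\le y_n^{-\beta},\qquad|u^k(e_n,0)|=1 .
\]
They solve $\partial_su_i^k-d_i\Delta_ku_i^k=f_i^k$, with $-d_i\partial_nu_i^k=g_i^k$ on $\{y_n=0\}$. Here $\Delta_k$ is the Laplacian of a metric that converges locally smoothly to the Euclidean one, $f^k=r_k^2f/M_k$ and $g^k=r_kg/M_k$. In particular,
\begin{equation}\label{fk}
|f_i^k|\le K(r_k^2+\epsilon_k|u^k|^2),\quad\sum_if_i^k\le Kr_k^2(1+|u^k|),\quad\sum_ig_i^k\le Kr_k(1+|u^k|).
\end{equation}
By interior estimates, a subsequence converges locally uniformly in $\R^n_+\times(-\infty,0]$. The limit satisfies $\partial_sU_i=d_i\Delta U_i$, $|U|\le y_n^{-\beta}$ and $|U(e_n,0)|=1$.

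\emph{Step 3: an estimate up to the boundary.} Integrals below use the measures of the $k$-th metric. For compactly supported $\varphi\ge0$, Green's formula reads
\begin{equation}\label{green}
\int u_i^k\varphi\,\Big|_{s=0}=\iint\big[u_i^k(\varphi_s+d_i\Delta_k\varphi)+f_i^k\varphi\big]+\iint_{y_n=0}\big[g_i^k\varphi+d_iu_i^k\partial_n\varphi\big].
\end{equation}
Let $\gamma=\frac12$ in case (a) and $\gamma=\beta$ in case (b), and fix an integer $N\ge2+4/\gamma$. Take $\eta\in C_c^\infty(\overline{\R^n_+}\times(-\infty,0])$ with $0\le\eta\le1$ and $\partial_n\eta=0$ on $\{y_n=0\}$. Set
\[
\varphi=\eta^N\exp(-y_n-y_n^{2-\gamma}).
\]
This function is $C^1$ with integrable second derivatives, and $\partial_n\varphi=-\eta^N$ on $\{y_n=0\}$. On its support, for large $k$, Young's inequality gives
\[
\varphi_s+d_i\Delta_k\varphi\le-2c\,\eta^Ny_n^{-\gamma}+C\eta^{N-2}\le-c\,\eta^Ny_n^{-\gamma}+Cy_n^2 .
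\]
Sum \eqref{green} over $i$. The function $y_n^2|u^k|$ is locally bounded, and the reaction terms can be absorbed by \eqref{fk}. We obtain, for large $k$,
\begin{equation}\label{layer}
\iint\eta^Ny_n^{-\gamma}|u^k|+\iint_{y_n=0}\eta^N|u^k|\le C .
\end{equation}
The same $C$ works when $\eta$ is translated tangentially or backward in time, provided $k$ is large depending on the translation.

\emph{Step 4: the limit.} By \eqref{layer}, $u^k\to U$ in $L^1_{\rm loc}$ up to the boundary, and $U$ has uniformly bounded integrals over unit cylinders. Let $\lambda=(1,\dots,1)$ in case (a), and let $\lambda$ be any of the given vectors in case (b). Apply \eqref{green} with a function $\zeta$ as in \eqref{weak}, and sum with the weights $\lambda_i$.

The boundary term is at most $Cr_k$, by \eqref{layer}. In case (a), the interior reaction term is at most $Cr_k^2$, by \eqref{fk}. In case (b), it is $O(r_k^2+\epsilon_k)$, because $|u^k|^2\le y_n^{-\gamma}|u^k|$. Therefore $U$ satisfies \eqref{weak}. Lemma \ref{liou} shows that every $U_i$ vanishes, which contradicts $|U(e_n,0)|=1$.
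\end{proof}

\section{Global boundedness}\label{S5}
We now carry out the absorption argument of \cite{Le}, with Lemma \ref{damp} in place of the logistic term.

\begin{theorem}\label{crit}
Let $0<\beta<2$ and $p<1+\frac1\beta$. If \eqref{mass} holds and $|u(\cdot,t)|$ satisfies $(H_\beta)$ uniformly for $t<T'$, then $u$ is bounded on $\Omega\times(0,T')$.
\end{theorem}

\begin{proof}
Let $Q=1+\frac2\beta$, so that $Q>\max\{2,2p-1\}$. For $q\ge2$ put
\[
Y=\sum_i\int_\Omega u_i^q,\qquad D=\sum_i\int_\Omega|\nabla u_i^{q/2}|^2,\qquad I=\sum_i\int_{\partial\Omega}u_i^{q+p-1}.
\]
Testing the $i$-th equation with $u_i^{q-1}$ and using \eqref{A3}, we get
\[
Y'+cD\le C\sum_i\int_\Omega u_i^{q+1}+CI+C .
\]
Each $u_i$ satisfies $(H_\beta)$. Applying Lemma \ref{damp} to half of the dissipation gives
\[
Y'+cD+c\sum_i\int_\Omega u_i^{q+Q-1}\le C\sum_i\int_\Omega u_i^{q+1}+CI+C .
\]
Lemma \ref{trace} and Young's inequality now yield $Y'+Y+I\le C$. Hence $Y(t)$ and $\int_{t-t_*}^tI$ are bounded for $2t_*\le t<T'$.

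Since $q$ is arbitrary, the $L^{n+2}$ norms of $f_i$ on $\Omega\times(t-t_*,t)$ and of $g_i$ on $\partial\Omega\times(t-t_*,t)$ are bounded uniformly in $t$. By \eqref{gauss}, the kernel $\mathcal N_i(x,\cdot,\cdot)$ is bounded in $L^{(n+2)/(n+1)}$ on both $\Omega\times(0,t_*)$ and $\partial\Omega\times(0,t_*)$, uniformly in $x$. Formula \eqref{duh} with $t_0=t-t_*$ and \eqref{mass} complete the proof.
\end{proof}

\section{Blow-up profiles}\label{S6}
As in \cite{PS1,PS2}, we first find the solution and then fit the nonlinearity to it. Here the solution comes from a separation argument.

For $0<\beta<2$, let $\mathcal H_\beta$ be the set of nonnegative smooth functions on $(\R^\ell\times(-\infty,0])\setminus\{0\}$ that are radial in $\xi$ and homogeneous of degree $-\beta$. For such $h$, the function $L_dh$ is smooth on the same set and homogeneous of degree $-\beta-1$. A \emph{$\beta$-profile} for a finite set $\D$ is a family $h_d\in\mathcal H_\beta$, $d\in\D$, such that
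\begin{equation}\label{prof}
\sum_{d\in\D}L_dh_d<0\qquad\text{on }(\R^\ell\times(-\infty,0])\setminus\{0\}.
\end{equation}

Put $y=\log(|\xi|^2/|t|)$. To $0\le\omega\in C_c^\infty(\R)$ we associate $h=|t|^{-\beta/2}\omega(y)\in\mathcal H_\beta$. If $\omega\not\equiv0$, then $L_dh<0$ wherever $h=0$, including $y=\pm\infty$. Define
\[
\A_d\omega(y)=-L_dh(e^{y/2}e_1,-1).
\]
After multiplication by positive factors depending only on $d$, these functions converge locally uniformly, as $d\to0$ and as $d\to\infty$, to
\begin{align*}
\A_0\omega(y)&=\int_0^\infty\frac{(1+s)^{-\beta/2}\omega(y-\log(1+s))-\omega(y)}{s^{3/2}}\,ds,\\
\A_\infty\omega(y)&=e^{-y/2}\ \mathrm{p.v.}\!\int_{\R^\ell}\frac{\omega(y+2\log|\eta|)-\omega(y)}{|\eta-e_1|^{\ell+1}}\,d\eta .
\end{align*}
Indeed, dominated convergence gives $L_dh/\sqrt d\to\partial_t^{1/2}h$ and, after rescaling $s$, $L_dh/d\to(-\Delta_\xi)^{1/2}h$. The convergence is also locally uniform in $\beta$.

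\begin{lemma}\label{dual}
Suppose that $\D_k$ has no $\beta^{(k)}$-profile, where $\beta^{(k)}\to\beta\in(0,2)$. Let $\D_*\subset[0,\infty]$ be the set of limits of sequences $d_k\in\D_k$, and assume that $\infty\in\D_*$. Then there is a nonzero Radon measure $\mu\ge0$ on $\R$ with
\begin{equation}\label{mu}
\int\A_d\omega\,d\mu\le0\qquad\text{for all }d\in\D_*\text{ and }0\le\omega\in C_c^\infty(\R).
\end{equation}
Every measure satisfying \eqref{mu} obeys $\mu(I)\le C_I\,\mu([-1,1])$ for compact $I\subset\R$.
\end{lemma}

\begin{proof}
Consider the functions $\varrho^{\beta^{(k)}+1}\sum_{d\in\D_k}L_dh_d$, with each $h_d$ generated by some $\omega_d$ as above. As functions of $y$, they form a convex cone in $C([-\infty,\infty])$. This cone misses the open cone of negative functions. The Hahn--Banach theorem gives a probability measure with nonnegative integral against each of them.

This measure charges $[-1,1]$, since $L_dh<0$ off the support of $h$. For the same reason, discarding its atoms at $\pm\infty$ preserves the inequality. After absorbing the weight and normalizing, we obtain a measure $\mu_k$ on $\R$ with $\mu_k([-1,1])=1$ that satisfies \eqref{mu} for $d\in\D_k$ and the exponent $\beta^{(k)}$.

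Fix $\omega\not\equiv0$ supported in $(-1,1)$. Then $\A_\infty\omega>0$ outside $(-1,1)$. This gives the last assertion of the lemma, and also $\mu_k(I)\le C_I$ for large $k$. A subsequence of $\mu_k$ therefore converges vaguely to some $\mu\ne0$. Since $\A_d\omega\ge0$ outside the compact support of $\omega$, the inequalities pass to the limit.
\end{proof}

We also need the function
\[
J(\gamma)=\mathrm{p.v.}\!\int_{\R^\ell}\frac{|\eta|^\gamma-1}{|\eta-e_1|^{\ell+1}}\,d\eta=\int_{|\eta|>1}\frac{(|\eta|^\gamma-1)(1-|\eta|^{1-\ell-\gamma})}{|\eta-e_1|^{\ell+1}}\,d\eta ,
\]
where the second form follows by inversion in the unit sphere. It shows that
\begin{equation}\label{J}
J(\gamma)\le0\iff1-\ell\le\gamma\le0,\qquad J'(\gamma)>0\ \text{ for }\ \tfrac{1-\ell}2<\gamma<1 .
\end{equation}

\begin{lemma}\label{exist}
\begin{enumerate}
\item[(i)] If $0<\beta<\beta_n$, some finite set has a $\beta$-profile.
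\item[(ii)] If $n\ge3$, some three-element set has a $\beta$-profile with $\beta>1$.
\item[(iii)] If $0<\beta<1$, some two-element set has a $\beta$-profile.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: exponential measures.} We claim that if $\{0,1,\infty\}\subset\D_*$ and $d\mu=e^{(\ell-b)y/2}dy$ satisfies \eqref{mu} for some $b\in\R$, then $\beta\ge\beta_n$.

Define $a$ by $\beta=n-2a-b$. By Fubini's theorem,
\[
\int\A_0\omega\,d\mu=\int_0^\infty\frac{(1+s)^{a-1/2}-1}{s^{3/2}}\,ds\int\omega\,d\mu,\qquad\int\A_\infty\omega\,d\mu=J(b+1-\ell)\int e^{-y/2}\omega\,d\mu .
\]
Hence $a\le\frac12$ and $0\le b\le n-2$. As $\beta<2$, also $a>0$.

In the variable $\xi$, the measure $\mu$ is a multiple of $\Phi\,d\xi$ with $\Phi=|\xi|^{-b}$. Homogeneity gives
\[
\int\Phi\;G_s*h(\cdot,-1-s)\,d\xi=(1+s)^{a-1/2}\int h(\cdot,-1)\;G_{s/(1+s)}*\Phi\,d\xi .
\]
Since $\omega$ is arbitrary, \eqref{mu} with $d=1$ implies, for all $\xi\ne0$,
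\[
0\le\int_0^\infty\frac{\Phi-(1+s)^{a-1/2}G_{s/(1+s)}*\Phi}{s^{3/2}}\,ds=\int_0^1\frac{(1-\theta)^{-1/2}\Phi-(1-\theta)^{-a}G_\theta*\Phi}{\theta^{3/2}}\,d\theta .
\]
By \eqref{half}, the last integral equals $\sqrt{4\pi}\,L_1(t_+^{-a}\Phi)$ at $t=1$. Thus $(a,b)\in\mathcal S_n$, which proves the claim.

\emph{Step 2: proof of (i).} If (i) fails, apply Lemma \ref{dual} with $\D_k$ the first $k$ positive rationals in some enumeration. Then $\D_*=[0,\infty]$. The measures satisfying \eqref{mu} form a nontrivial, vaguely closed convex cone $\mathcal C$. This cone is invariant under the translations $\tau_z$ of $\R$, because a dilation of $\xi$ only changes $d$.

Fix $\omega_1\in C_c(\R)$ with $\omega_1\ge\mathbf 1_{[-1,1]}$. By the last assertion of Lemma \ref{dual}, the convex set $\{\mu\in\mathcal C:\int\omega_1d\mu=1\}$ is nonempty and compact, and $\mu\mapsto\tau_1\mu/\int\omega_1\,d(\tau_1\mu)$ maps it continuously into itself. The Schauder--Tychonoff theorem gives a nonzero $\mu\in\mathcal C$ with $\tau_1\mu=e^\sigma\mu$ for some $\sigma\in\R$. Then $\tilde\mu=\int_0^1e^{-\sigma z}\tau_z\mu\,dz$ belongs to $\mathcal C$ and satisfies $\tau_z\tilde\mu=e^{\sigma z}\tilde\mu$ for all $z$. So $\tilde\mu$ has an exponential density, and Step 1 contradicts $\beta<\beta_n$.

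\emph{Step 3: proof of (ii) and (iii).} If (ii) fails, apply Lemma \ref{dual} with $\D_k=\{1/k,1,k\}$ and $\beta^{(k)}=1+1/k$, so that $\beta=1$. If (iii) fails, apply it with $\D_k=\{1/k,k\}$ and $\beta^{(k)}=\beta$.

Put $d\mu'=e^{-\beta y/2}d\mu$, and let $0\le\phi\in C_c^\infty(\R)$. Use \eqref{mu} with $d=0$, $\omega=e^{-\beta y/2}\phi$, and with $d=\infty$, $\omega=e^{(1-\beta)y/2}\phi$. This gives
\[
\int B_0\phi\,d\mu'\le0,\qquad\int\big(B_\infty\phi+J(1-\beta)\phi\big)\,d\mu'\le0,
\]
where
\[
B_0\phi=\int_0^\infty\frac{\phi(y-\log(1+s))-\phi(y)}{s^{3/2}}\,ds,\qquad B_\infty\phi=\mathrm{p.v.}\!\int_{\R^\ell}|\eta|^{1-\beta}\frac{\phi(y+2\log|\eta|)-\phi(y)}{|\eta-e_1|^{\ell+1}}\,d\eta .
\]
Both operators generate L\'evy processes on $\R$, whose jump measures have densities and exponential tails. The first process has negative mean. The second has mean $2J'(1-\beta)$, which is positive in both cases by \eqref{J}; this is where (ii) uses $n\ge3$.

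Choose $\kappa>0$ so that the process $X_t$ generated by $B=B_\infty+\kappa B_0$ has mean zero. By the Chung--Fuchs theorem \cite[Chapter 7]{Sato}, a real L\'evy process with mean zero is recurrent. Being non-lattice, $X_t$ visits every open interval at arbitrarily large times.

The smooth function $v(x)=\int\phi(x+y)\,d\mu'(y)\ge0$ satisfies
\[
Bv\le-J(1-\beta)\,v\le0 .
\]
Thus $v(X_t)$ is a nonnegative supermartingale and converges almost surely. By recurrence, $v$ is constant. This holds for every $\phi$, so $\mu'$ is a positive multiple of Lebesgue measure.

In case (iii) we get $J(1-\beta)\le0$, contrary to \eqref{J}. In case (ii) the measure $\mu$ is exponential, and Step 1 gives $\beta_n\le1$, contrary to Lemma \ref{pn}.
\end{proof}

\section{Proof of main theorems}\label{S7}
We begin with the two global results.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $T'\le T_{\max}$ satisfy \eqref{mass}. We show that $|u(\cdot,t)|$ satisfies $(H_\beta)$, uniformly for $t<T'$, with some $\beta<2$ such that $p<1+\frac1\beta$.

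If $p\le\frac32$, this follows from Lemma \ref{morrey} and Chebyshev's inequality, with $\beta=2-\alpha$.

If $n\ge3$ and $\frac32<p<p_n$, choose $\beta\in(\beta_n,\frac1{p-1})$. Lemmas \ref{adm} and \ref{dist}(a) give $|u|\le C\delta^{-\beta}$.

In the setting of Theorem \ref{T2}, Lemmas \ref{adm} and \ref{dist}(b) give the same bound with some $\beta<1$. This includes the case $n=2$ of Theorem \ref{T1}, since \eqref{pinch} always holds for $n=2$.

The bound $|u|\le C\delta^{-\beta}$ implies $(H_\beta)$, because $\delta\ge cr$ on at least half of $\Omega\cap B_r(x)$ for small $r$.

In every case, Theorem \ref{crit} shows that $u$ is bounded on $\Omega\times(0,T')$. By Lemma \ref{morrey} this applies to all finite $T'\le T_{\max}$, so $T_{\max}=T$ by Theorem \ref{local}. If $T=\infty$ and the mass is bounded, it also applies to $T'=\infty$.
\end{proof}

It remains to turn the profiles into solutions on a bounded domain.

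\begin{proof}[Proof of Theorem \ref{T3}]
In each case, Lemma \ref{exist} gives coefficients $d_1,\dots,d_m$ and a $\beta$-profile $(h_i)$ with
\[
\gamma:=\beta(p-1)-1>0 .
\]
Larger values of $m$ are obtained by adding constant species that do not react. We work on the time interval $[-1,0)$ and shift time at the end. We may assume that $\Omega\subset\R^n_+$ and that $0$ is a relatively interior point of $\Sigma=\partial\Omega\cap\{x_n=0\}$.

Since \eqref{prof} is strict and homogeneous, it survives adding a small multiple of $\varrho^{-\beta}$ to each $h_i$. So we may take $h_i>0$. Let $U_i$ be the extension \eqref{poisson} of $h_i$ with $d=d_i$. It is positive, homogeneous of degree $-\beta$, and smooth on $(\overline{\R^n_+}\times(-\infty,0])\setminus\{0\}$. Now write $\varrho=(|x|^2+|t|)^{1/2}$, let $R=\max_{\bar\Omega}|x|$, and define
\[
u_i=U_i+M\big(R^2-|x|^2-2nd_it\big),\qquad F_i=d_i\partial_\nu u_i=d_i\partial_\nu U_i-2Md_i\,x\cdot\nu .
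\]
For every $M>0$ we have $\partial_tu_i=d_i\Delta u_i$ and $c\varrho^{-\beta}\le u_i\le C\varrho^{-\beta}$ on $\bar\Omega\times[-1,0)$.

By \eqref{prof} and continuity, $\sum_id_i\partial_\nu U_i<0$ on a fixed neighborhood of $\Sigma$ in $\partial\Omega$, for all $t\in[-1,0)$. By convexity, $x\cdot\nu\ge0$ on $\partial\Omega$, with equality only on $\Sigma$. Outside that neighborhood, $x\cdot\nu\ge c$ and $\nabla U_i$ is bounded. Hence $\sum_iF_i<0$ on $\partial\Omega\times[-1,0)$ if $M$ is large.

Choose $C_0$ with $|F_i|\le C_0\varrho^{-\beta-1}$, and set
\[
c_{ij}(x,t)=\Big(\frac{F_i}m+C_0\varrho^{-\beta-1}(1-m\delta_{ij})\Big)\,u_j(x,t)^{-p},
\]
where $\delta_{ij}$ is the Kronecker symbol. Then $c_{ij}\ge0$ for $i\ne j$, $\sum_ic_{ij}\le0$, and $\sum_jc_{ij}u_j^p=F_i$. So $u$ solves the stated problem. Moreover,
\[
|c_{ij}|+\varrho\,|\nabla c_{ij}|+\varrho^2|\partial_tc_{ij}|\le C\varrho^\gamma ,
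\]
so $c_{ij}$ extends H\"older continuously to $\partial\Omega\times[-1,0]$. Finally, $u_i(0,t)\ge c|t|^{-\beta/2}\to\infty$ as $t\uparrow0$.
\end{proof}

\end{document}
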